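\documentclass[amsmath,amssymb]{revtex4}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Exponentially Small Pinning and the Exact Number of Fundamental
Band-Edge Solitons in Two-dimensional Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a Bloch band edge, the position of a solitary wave relative to a
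periodic potential is selected beyond all orders of perturbation theory. We
determine this selection rigorously for fully localized solitons of the
two-dimensional cubic nonlinear Schr\"odinger equation, consisting of one
Bloch mode with a ground-state envelope. At distance $\e^2$ from the edge,
the pinning force along the $j$th lattice axis has size
$\e^{-1/2}\exp(-2\rho\sqrt{D_j}/\e)$. Here $D_j$ is a dispersion
coefficient and $\pm i\rho$ are the nearest complex singularities of the
Townes profile. The prefactor is an explicit four-wave integral. When the two
prefactors are nonzero, exactly four such solitons exist up to phase and
lattice translations, with no symmetry assumed of the solution. For the
sinusoidal square lattice we prove that this is so at the lowest edge for
every lattice depth, and at the next three edges for all sufficiently deep
lattices. We also show that the four-position rule can fail in other lattices
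with the same symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Light beams in photonic lattices and condensates in optical lattices can form
solitons whose propagation constants lie in a gap of the linear spectrum.
Close to a band edge, such a soliton is a Bloch wave modulated by a broad
envelope. The envelope equation is invariant under translations, while the
medium is not. The lattice therefore exerts a weak force on the envelope,
which decides where the soliton can rest and how much energy is needed to move
it (the Peierls--Nabarro barrier).

Shi and Yang \cite{SY} derived the envelope equations for a two-dimensional
(2D) square lattice and concluded that the envelope has only four admissible
centers in each cell. Following \cite{PSK}, they inserted the leading term of
the multi-scale series into two exponentially small integral constraints. This
argument is formal. All terms of the series contribute to such constraints at
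the same order (see the discussion in \cite{NAY}), so it neither gives the
size of the force nor excludes a cancellation. The existence of symmetric
solitons near band edges was later proved in \cite{DPS,DU,IW}. Those proofs
remove the translation modes by imposing a symmetry, and thus say nothing
about other positions. Exponential asymptotics has been developed, at a formal
level, for 1D solitons \cite{YA,HAY}, for line solitons in 2D lattices
\cite{NAY}, and for 1D discrete equations \cite{LKC,LKP}. In all these cases
the envelope is an explicit function of one variable. For the discrete
nonlinear Schr\"odinger (NLS) equation in dimensions up to three, Jenkinson
and Weinstein \cite{JW} proved an exponentially small upper bound on the
barrier, without a sharp exponent or a lower bound. To our knowledge, two
questions have remained open for fully localized 2D solitons. How large is the
pinning force? Are there really only four positions?

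In this paper we answer both questions for solitons built on one Bloch mode
with a ground-state envelope. We prove an asymptotic formula for the force,
with its exponent, algebraic power and constant (Theorem \ref{th1}). We then
prove that the constant is positive at the edges A, B, C and D of \cite{SY}:
at A for every lattice depth, and at the other three for deep lattices
(Theorem \ref{th2}). In these cases the four-position rule becomes a theorem.
Two ideas are taken from the formal theory \cite{YA,HAY,NAY}: dividing the
spectrum of the soliton by that of its envelope, and describing the quotient
by a Volterra equation. The new ingredients are the sharp decay law for the
spectrum of the Townes profile, a contraction estimate for the quotient which
holds up to the boundary of the Brillouin zone, and a formula for the constant
whose sign can be decided without numerical computation.

\section{The Mathematical Model}

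We consider
\begin{equation}
iU_t+\Delta U-V(x)U+\sigma|U|^2U=0,\qquad x=(x_1,x_2),\quad \sigma=\pm1,
\end{equation}
where $V$ is smooth, real, and even and $\pi$-periodic in each variable. The
main example is the lattice of \cite{SY},
\begin{equation}\label{V}
V=V_0(\sin^2x_1+\sin^2x_2),\qquad V_0>0.
\end{equation}
With $H=-\Delta+V$, solitary waves $U=u(x)e^{-i\mu t}$ satisfy
\begin{equation}\label{u}
\sigma(H-\mu)u=|u|^2u,\qquad u\in H^2(\R^2;\mathbb C).
\end{equation}
Real solutions are critical points of the action
\begin{equation}\label{J}
J(u)=\int_{\R^2}\Big[\frac{\sigma}{2}\,u(H-\mu)u-\frac14u^4\Big]dx .
\end{equation}
For complex arguments, $J$ denotes the same polynomial, without conjugation.
We write $\av{\cdot}$ for the spatial mean of a periodic function, and $C$ for
constants independent of the small parameter $\e$.

\section{Band edges and pinning constants}

\subsection{Bloch modes and envelopes}

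Let $\mu_0$ be an end point of a finite or semi-infinite gap of $H$. Let $p$
be a real Bloch mode at $\mu_0$, with quasi-momentum $k_0\in\{0,1\}^2$,
normalized by $\av{p^4}=\av{p^2}$. Let $\cX_0$ and $\cX$ be the spaces of
locally square-integrable and of continuous functions with the same
(anti)periodicity as $p$. On $\cX_0$ we define
$H(k)=-(\nabla+ik)^2+V$ for $k\in\Omega=[-1,1]^2$, so that $k$ is measured
from $k_0$. Our first assumption is as follows.

\medskip\noindent
(H1) $\mu_0$ is a simple eigenvalue of $H(0)$, which continues as
$\mu_0+\sigma(D_1k_1^2+D_2k_2^2)+O(k^4)$ with $D_1,D_2>0$. Moreover, one of
two cases holds. At a {\it one-mode edge}, $\mu_0$ is not an eigenvalue of
$H(k)$ for any other $k\in\Omega$. At a {\it two-mode edge},
$V(x_1,x_2)=V(x_2,x_1)$, $k_0$ is $(1,0)$ or $(0,1)$, and the only other such
$k$ are the corners of $\Omega$, which carry the mode $p'(x)=p(x_2,x_1)$.

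\medskip
As in \cite{SY}, the lower and upper edges of the first band of (\ref{V}) are
called points A and B, and those of the second band points C and D. When the
adjacent gaps are open, A and B are one-mode edges, and C and D are two-mode
edges. From now on, wavevectors are measured in the norm
\[
|k|=(D_1k_1^2+D_2k_2^2)^{1/2}.
\]

Let $Q$ be the Townes profile, i.e., the positive radial decaying solution of
$\Delta Q-Q+Q^3=0$ in $\R^2$. We put
$A(X)=Q(X_1/\sqrt{D_1},X_2/\sqrt{D_2})$ and
\begin{equation}
\mu=\mu_0-\sigma\e^2,\qquad u_a^0(x)=\e\,p(x)A(\e(x-a)).
\end{equation}
This is the leading-order soliton of \cite{SY} with center $a$. With
$L_1=1-D_1\p_1^2-D_2\p_2^2$, the envelope equation is $L_1A=A^3$. It is known
\cite{Kwong,Wein} that $Q$ optimizes the Gagliardo--Nirenberg inequality and
that
\begin{equation}\label{ker}
\ker(L_1-3A^2)=\mathrm{span}\{\p_1A,\p_2A\},\qquad
\ker(L_1-A^2)=\mathrm{span}\{A\}.
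\end{equation}
At a two-mode edge we also need nondegeneracy with respect to the second mode.
Put $L_2=1-D_2\p_1^2-D_1\p_2^2$ and $\beta=\av{p^2p'^2}/\av{p^2}\le1$.

\medskip\noindent
(H2) At a two-mode edge, $L_2-\beta A^2$ and $L_2-3\beta A^2$ are invertible.

\subsection{The pinning constants}

Fix $K$ with $\max_j\sqrt{D_j}<K<\sqrt{D_1+D_2}$, and let
$\Omega'=\{k\in\Omega:|k|\le K\}$. This convex set contains the points
$e_1=(1,0)$ and $e_2=(0,1)$, but not the corners of $\Omega$. For small $k$,
let $P(k)$ be the eigenprojection of the branch in (H1), and let $P=P(0)$. The
operators
\begin{equation}
T(k)=\sigma|k|^2(H(k)-\mu_0)^{-1}:\cX_0\to\cX,\qquad T(0)=P,
\end{equation}
depend continuously on $k\in\Omega'$, and $T(k)=P(k)+O(|k|^2)$.

The eigenfunction of $H(k)$ is $p+ik\cdot\nu+O(|k|^2)$, where $\nu_j$ is real,
$(H-\mu_0)\nu_j=2\p_jp$ and $\av{p\nu_j}=0$. Hence
$W_0(k):=T(k)p=p+ik\cdot\nu+O(|k|^2)$. If $k=\kappa_1+\kappa_2+\kappa_3$, the
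product of the three $W_0(\kappa_l)$ equals $p^3+ip^2k\cdot\nu$ to first
order, and $\av{(p-ik\cdot\nu)(p^3+ip^2k\cdot\nu)}=\av{p^2}+O(|k|^2)$.
Therefore
\begin{equation}\label{cancel}
T(k)[W_0(\kappa_1)W_0(\kappa_2)W_0(\kappa_3)]
=W_0(k)+O\big((|\kappa_1|+|\kappa_2|+|\kappa_3|)^2\big).
\end{equation}
The map $h\mapsto P(p^2h)$ is a projection. We give $\cX$ the equivalent norm
$\|h\|=\|P(p^2h)\|_\infty+\|h-P(p^2h)\|_\infty$, in which this projection has
norm one.

Let $\E$ denote the uniform average over the simplex $t_l\ge0$,
$t_1+\dots+t_n=1$. For $n=3$ we have $\E\,t_1^s=2/[(s+1)(s+2)]$.

\begin{lemma}\label{lemW}
There is a unique continuous $W:\Omega'\to\cX$ such that
\begin{equation}\label{W}
W(k)=T(k)\,\E[W(t_1k)W(t_2k)W(t_3k)],\qquad W(k)=W_0(k)+O(|k|^2).
\end{equation}
\end{lemma}

\begin{pf}
On $|k|\le r$, write $W=W_0+h$ and use the norm $\sup\|h(k)\|/|k|^2$. By
(\ref{cancel}), the fixed-point map sends $h=0$ to an element bounded
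independently of $r$. On any fixed ball its Lipschitz constant is
$3\E\,t_1^2+O(r)=\frac12+O(r)$. So for small $r$ the iteration started at
$W_0$ converges to the unique solution. For $r<|k|\le2r$, at most one of the
$t_lk$ has norm larger than $r$. There (\ref{W}) is a linear Volterra equation
along each ray, solved by its Neumann series. Finitely many doublings cover
$\Omega'$.
\end{pf}

Along a ray, (\ref{W}) is the outer equation of \cite{NAY}. We define the
{\it pinning constants}
\begin{equation}\label{S}
S_j=\int\av{e^{2ix_j}\,W(s_1e_j)W(s_2e_j)W(s_3e_j)W(s_4e_j)}ds_1ds_2ds_3,
\qquad j=1,2,
\end{equation}
where $s_4=2-s_1-s_2-s_3$ and all four $s_l$ lie in $[0,1]$. Since
$p(-x)=\pm p(x)$, uniqueness gives $W(-k)=\overline{W(k)}$ and
$W(-k)(-x)=\pm W(k)(x)$. Thus $S_j$ is real, and it is unchanged when $e_j$
and $e^{2ix_j}$ are replaced by $-e_j$ and $e^{-2ix_j}$.

\subsection{Main results}

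Let $\rho$ be the point at which the solution of
\begin{equation}\label{y}
y''+y'/s=y^3-y,\qquad y(0)=Q(0),\quad y'(0)=0
\end{equation}
blows up. Since $Q(0)>1$, this solution increases, and $\rho$ is finite by the
Keller--Osserman theorem \cite{KO}. Put
\begin{equation}\label{Lam}
\Lambda_j=8\pi^{3/2}\sqrt{\rho D_1D_2}\;D_j^{5/4}\,\e^{-1/2}
\exp\big(-2\rho\sqrt{D_j}/\e\big).
\end{equation}
Given $\delta>0$, we call a solution of (\ref{u}) a {\it fundamental soliton}
if $\|u-e^{i\theta}u_b^0\|_\infty\le\delta\e$ for some $\theta\in\R$ and
$b\in\R^2$.

\begin{theorem}\label{th1}
Assume (H1) and (H2). There is $\delta>0$ such that, for all small $\e$, there
is a smooth family of real functions $u_a$, $a\in\R^2$, with
$\|u_a-u_a^0\|_\infty\le C\e^2$ and the following properties.

(i) The fundamental solitons are exactly the functions $e^{i\theta}u_a$ for
which $a$ is a critical point of $\cJ(a)=J(u_a)$.

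(ii) As $\e\to0$,
\begin{equation}\label{force}
\frac{\p\cJ}{\p a_j}=\Lambda_j\,[\,S_j\sin2a_j+o(1)\,],\qquad j=1,2,
\end{equation}
where the remainder and its first derivatives tend to zero uniformly in $a$.

(iii) If $S_1S_2\ne0$, there are exactly four fundamental solitons up to phase
and lattice translations, namely $u_a$ with $a\in\{0,\pi/2\}^2$. Changing
$a_j$ from $0$ to $\pi/2$ changes the action by $\Lambda_jS_j(1+o(1))$.
\end{theorem}

\begin{theorem}\label{th2}
For the lattice (\ref{V}), (H1) and (H2) hold and $S_1,S_2>0$ in the following
cases:

(a) at point A, for every $V_0>0$;

(b) at points B, C and D, for all sufficiently large $V_0$.

\noindent
In addition, if (H1) holds at B, C or D throughout an interval
$V_*<V_0<\infty$, then (H2) holds and $S_1S_2\neq0$ outside a discrete subset
of that interval.
\end{theorem}

\section{The spectrum of the envelope}

Write $Q(X)=\int e^{i\xi\cdot X}q_0\,d\xi$, where $q_0$ is a function of the
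radius, and $A(X)=\int e^{i\xi\cdot X}q(\xi)\,d\xi$. Then
\begin{equation}
q(\xi)=\sqrt{D_1D_2}\,q_0(|\xi|),\qquad m^2q=q^{*3},\qquad
m(\xi):=(1+|\xi|^2)^{1/2},
\end{equation}
where $q^{*n}$ is the $n$-fold convolution. The lattice probes $q$ at
$|\xi|\sim1/\e$, so we need its tail.

\subsection{Decay of the spectrum}

\begin{lemma}\label{lemq}
The function $q_0$ is positive and nonincreasing, and
$q_0(r)\sim\sqrt{\rho/\pi}\;r^{-1/2}e^{-\rho r}$ as $r\to\infty$.
\end{lemma}

\begin{pf}
By Theorem 2 of \cite{LS}, the Fourier transform of an optimizer of the $L^4$
Gagliardo--Nirenberg inequality equals its symmetric-decreasing rearrangement,
after a translation and a change of phase. So $q_0$ is nonnegative and
nonincreasing. Strict positivity will follow from the asymptotics.

The function $g(t)=\int_\R q_0(\sqrt{t^2+v^2})\,dv$ is even and nonincreasing
in $|t|$, and $Q(r)=\int e^{irt}g(t)\,dt$. A characteristic function which is
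analytic at the origin is given by its Fourier integral in a maximal strip,
and is singular where the boundary of the strip meets the imaginary axis
\cite{Lukacs}. As $Q$ is real analytic and $Q(is)$ solves (\ref{y}), it
follows that
\[
y(z)=\int_\R e^{zt}g(t)\,dt,\qquad |\re z|<\rho .
\]
We first show that $y(z)-\sqrt2/(\rho-z)$ is locally bounded up to the line
$\re z=\rho$.

{\it Near $z=\rho$.} For real $s=\rho-\tau$, the quantity
$I=y'^2-y^4/2+y^2$ obeys $I'=-2y'^2/s$. Hence $y'\le Cy^2$, and then
$|I|\le C+C\int y^2y'\,ds\le Cy^3$. Thus $y'=y^2/\sqrt2+O(y)$. Integrating the
resulting equation for $1/y$ gives
\[
y=\sqrt2/\tau+O(1),\qquad y'=\sqrt2/\tau^2+O(1/\tau).
\]
The function $Y(w)=\tau y(\rho-\tau w)$ solves an $O(\tau)$ perturbation of
$Y''=Y^3$. Its data at $w=1$ are within $O(\tau)$ of those of $\sqrt2/w$.
Continuous dependence along the arc $|w|=1$, $\re w>0$ gives
$Y=\sqrt2/w+O(\tau)$ there, which is the required bound.

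{\it Away from $z=\rho$.} Let $z=s+ib$, with $b$ in a compact subset of
$\R\setminus\{0\}$, and let $h=\pi/|b|$. For a given phase $\phi$, let $I_+$
and $I_-$ be the integrals of $e^{st}g(t)$ over the parts of $t>0$ where
$\cos(bt-\phi)$ is positive and negative. Shifting $t$ to $t-h$ and using
monotonicity gives $I_-\ge e^{-\rho h}I_+-C$. Also $I_++I_-\le y(s)$ and
$\re(e^{-i\phi}y(z))\le I_++C$. Therefore
\[
|y(z)|\le(1+e^{-\rho h})^{-1}y(s)+C .
\]
Now $v=z^{1/2}y$ solves $v''=(y^2-1-\frac14z^{-2})v$. For small $\tau$, the
coefficient is bounded by $\gamma(\gamma+1)\tau^{-2}$ with some
$0<\gamma<1$. Comparison gives $|v|\le C\tau^{-\gamma}$. The coefficient is
then $O(\tau^{-2\gamma})$. Since $\tau^{1-2\gamma}$ is integrable, Gronwall's
inequality for the twice-integrated equation shows that $v$ is bounded.

{\it Tauberian step.} By Fatou's theorem on boundary values and dominated
convergence, $y(z)-\sqrt2/(\rho-z)$ converges in $L^1_{\rm loc}$ as
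$\re z\uparrow\rho$. The Wiener--Ikehara theorem \cite{Kor} states that if $F$
is nondecreasing and $\int_0^\infty e^{-wt}dF-c/(w-1)$ has an $L^1_{\rm loc}$
limit as $\re w\downarrow1$, then $e^{-t}F(t)\to c$. We apply it to
$dF=e^{(1+\rho)t}g(t)\,dt$. Taking increments of $F$ over short intervals and
using the monotonicity of $g$, we get
\begin{equation}\label{g}
e^{\rho t}g(t)\to\sqrt2\qquad(t\to\infty).
\end{equation}
With $\varphi(r)=r^{1/2}e^{\rho r}q_0(r)$, the definition of $g$ reads
\[
e^{\rho t}g(t)=2\int_0^\infty\varphi(t+s)
\Big(\frac{t+s}{2t+s}\Big)^{1/2}\frac{e^{-\rho s}}{\sqrt s}\,ds .
\]
The part $0<s<1$ and the monotonicity of $q_0$ show that $\varphi$ is bounded.
Hence $\int_0^\infty\varphi(t+s)s^{-1/2}e^{-\rho s}ds\to1$. This kernel has
integral $\sqrt{\pi/\rho}$, and its Fourier transform has no zeros. By
Wiener's Tauberian theorem \cite{Kor}, the mean of $\varphi$ over $[t,t+h]$
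tends to $\sqrt{\rho/\pi}$ for each $h>0$. The monotonicity of $q_0$ turns
this into a pointwise limit.
\end{pf}

\subsection{Convolutions at large wavenumbers}

Let $\E_\xi$ denote the average over vectors $\eta_1+\dots+\eta_n=\xi$ with
probability density $q(\eta_1)\cdots q(\eta_n)/q^{*n}(\xi)$. The next lemma
says that a large wavevector splits into nearly parallel pieces whose lengths
are uniformly distributed.

\begin{lemma}\label{lemE}
Let $n=2,3$ or $4$. If $|\xi|\to\infty$ and $\xi/|\xi|\to e$, then the law of
$(\eta_l/|\xi|)$ converges weakly to that of $(t_le)$, with $t$ uniform on the
simplex, and
\begin{equation}\label{qn}
q^{*n}(\xi)\sim\frac{(\sqrt2\,|\xi|)^{n-1}}{(n-1)!}\,q(\xi).
\end{equation}
For $n=3$ and $\Sigma=\sum_lm(\eta_l)$, we have
$\E_\xi\Sigma^s\le C_s\,m(\xi)^s$ for all $\xi$ and all $s>0$.
\end{lemma}

\begin{pf}
After a linear change of variables, $D_1=D_2=1$ and $\xi=(r,0)$. Put
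$\eta_l=(rt_l,\sqrt r\,v_l)$ and
$F_r(t,v)=\sqrt r\,e^{\rho rt}q(rt,\sqrt r\,v)$. Then
\[
q^{*n}(\xi)=r^{n-3/2}e^{-\rho r}F_r^{*n}(1,0).
\]
By Lemma \ref{lemq}, $F_r\to\sqrt2\,{\bf1}_{t>0}\,\mathcal G_t(v)$ for
$t\ne0$, where $\mathcal G_t$ is the centered Gaussian density of variance
$t/\rho$. Also $F_r\le C$ for $t\ge1/4$. By (\ref{g}), the integral
$\int F_r\,dv=e^{\rho rt}g(rt)$ tends to $\sqrt2\,{\bf1}_{t>0}$, so the
convergence holds in $L^1(dv)$ by Scheff\'e's lemma. This integral is at most
$C\min(1,e^{2\rho t})$ for $r\ge1$.

By symmetry we may restrict the convolution to the region where $t_n$ is the
largest of the $t_l$. There the $n$th factor is bounded, and
$\prod_{l<n}\min(1,e^{2\rho t_l})$ is integrable. So the integrand of
$F_r^{*n}(1,0)$ converges in $L^1$. The first two assertions follow, because
$\mathcal G_{t_1}*\dots*\mathcal G_{t_n}=\mathcal G_1$ is independent of $t$
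and the simplex has volume $1/(n-1)!$.

For the moments, let $\ell=\sum_l|\eta_l|$. Where $\ell\le2|\xi|$ we have
$\Sigma\le Cm(\xi)$. Elsewhere the density is at most
$Ce^{\rho|\xi|-\rho\ell}\le Ce^{-\rho\ell/2}$, which gives a bounded
contribution.
\end{pf}

\section{Locations of fundamental solitons}\label{loc}

In this section we prove Theorem \ref{th1}. We allow complex centers with
$|\im a_j|<1$, so that derivatives in $a$ are controlled by Cauchy's
estimates. All bounds are uniform in $a$.

\subsection{The reduced problem}

Fix a smooth, radial, compactly supported $\chi\ge0$, $\chi\not\equiv0$. Put
$\zeta(X)=\int e^{i\xi\cdot X}\chi\,d\xi$ and
\[
Z_0=\e p(x)\zeta(\e(x-a)),\qquad Z_j=\e p(x)(\p_j\zeta)(\e(x-a)),\qquad
Z=(Z_1,Z_2).
\]
Since $q>0$, we have $\int A\zeta>0$, and the matrix $\int A\,\p_j\p_l\zeta$
is diagonal and nonsingular. Let $\cR=\sigma\e^2(H-\mu)^{-1}$. As usual in a
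Lyapunov--Schmidt reduction, we first seek $u$ and $\lambda\in\mathbb C^2$
with
\begin{equation}\label{LS}
u=\cR(\e^{-2}u^3+\lambda\cdot Z),\qquad \int uZ\,dx=0 .
\end{equation}

We use the Bloch representation
\begin{equation}\label{bloch}
u(x)=\e\int_{\Omega/\e}e^{i\e\xi\cdot(x-a)}f(\xi,x)\,d\xi,\qquad
f(\xi,\cdot)\in\cX_0,
\end{equation}
and call $f$ the spectrum of $u$. The $L^2$ norms of $u$ and $f$ are uniformly
equivalent, and $\int u_1u_2\,dx=(2\pi)^2\int\av{f_1(\xi)f_2(-\xi)}d\xi$. The
spectrum of $Z$ is $z=i\xi\chi(\xi)p$, which is independent of $a$. Let $\Pi$
be the operator which restricts spectra to $\Omega'/\e$.

On spectra, $\cR$ acts as $R_\e(\xi)=\sigma\e^2(H(\e\xi)-\mu)^{-1}$.
Separating the branch in (H1) from the rest of the spectrum gives
\begin{equation}\label{Te}
T_\e(\xi):=m(\xi)^2R_\e(\xi)=T(\e\xi)+O(\e^2)=P+O(\e m(\xi)),\qquad
\e\xi\in\Omega',
\end{equation}
as operators from $\cX_0$ to $\cX$. At a two-mode edge the analogous expansion
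holds around the corners. In particular $\|R_\e(\xi)\|$ is bounded in
$L^2\cap L^\infty(d\xi)$. Hence $\cR$ and $\Pi\cR$ are uniformly bounded from
$L^2$ into the space $\mathcal Y$ with norm $\|u\|_2+\e^{-1}\|u\|_\infty$.

\begin{lemma}\label{lemL}
There is $\delta_0>0$ with the following property. If $\e$ is small and
$\|\mathcal U-\e^{-2}(u^0_{\re a})^2\|_\infty\le\delta_0$, then
\[
v-\cR(3\,\mathcal Uv+\lambda\cdot Z)=F,\qquad \int vZ\,dx=b
\]
is uniquely solvable, with $\|v\|_2+|\lambda|\le C(\|F\|_2+|b|)$. The same
holds with $\Pi\cR$ in place of $\cR$. It also holds with $\mathcal U,Z_0$ in
place of $3\,\mathcal U,Z$.
\end{lemma}

\begin{pf}
By perturbation, it suffices to treat real $a$ and
$\mathcal U=\e^{-2}(u_a^0)^2$. Then $\cR\,\mathcal U$ is compact, so only the
estimate needs proof. Let $p_1=p$ and, at a two-mode edge, $p_2=p'$. For
functions $\phi$ with frequencies at most $\e^{-1/2}$, put
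$\cI_l\phi=\e\av{p^2}^{-1/2}p_l(x)\phi(\e(x-a))$. These maps are isometries
with orthogonal ranges. In the operator norm of $L^2$, (\ref{Te}) gives
\[
\cR=\sum_l\cI_lL_l^{-1}\cI_l^*+O(\e).
\]
For $\Pi\cR$ only the term $l=1$ is present.

Expand $p^2p_lp_{l'}$ in a Fourier series. Its nonconstant terms shift
envelope frequencies by amounts of order $1/\e$, so they contribute $o(1)$ to
$\cI_l^*\mathcal U\cI_{l'}$. Also $\av{p^3p'}=0$, since $p^3p'$ is
antiperiodic. So, up to $o(1)$ and the frequency cutoff,
$\cI_l^*\mathcal U\cI_{l'}$ is diagonal with entries $A^2$ and $\beta A^2$.
The cutoff changes $L_l^{-1}$ by $O(\e)$.

Put $\phi_l=\cI_l^*v$. Up to $L^2$ errors of size
$C\|F\|_2+o(1)(\|v\|_2+|\lambda|)$, we obtain $v=\sum_l\cI_l\phi_l$ and
\[
\phi_1=L_1^{-1}\big(3A^2\phi_1+\av{p^2}^{1/2}\lambda\cdot\nabla\zeta\big),
\qquad \phi_2=3\beta L_2^{-1}A^2\phi_2,
\]
together with $\av{p^2}^{1/2}\int\phi_1\nabla\zeta=b$. This system does not
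depend on $\e$. It is invertible by (\ref{ker}), (H2) and the nonsingularity
of $\int A\,\p_j\p_l\zeta$, which gives the estimate. The last variant is
proved in the same way, using $\int A\zeta\ne0$.
\end{pf}

\subsection{The soliton spectrum across the Brillouin zone}

Norm estimates cannot resolve the exponentially small part of the spectrum. We
therefore estimate the quotient $w=f/q$, first for the truncated problem in
which $\cR$ in (\ref{LS}) is replaced by $\Pi\cR$. Extend $w$ by zero outside
$\Omega'/\e$. After the spectrum of $u^3$ is folded back into the zone, the
truncated problem reads
\begin{equation}\label{w}
w=\Phi(w)+\lambda\cdot R_\e z/q,\qquad
\ell(w):=\int\av{z(-\xi)w(\xi)}q(\xi)\,d\xi=0,
\end{equation}
where, for $\e\xi\in\Omega'$,
\begin{equation}\label{Phi}
\Phi(w)(\xi)=T_\e(\xi)\sum_{G\in\{0,\pm2\}^2}r_G(\xi)\,e^{iG\cdot(x-a)}\,
\E_{\xi+G/\e}[w(\eta_1)w(\eta_2)w(\eta_3)],\qquad
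r_G(\xi)=\frac{q^{*3}(\xi+G/\e)}{q^{*3}(\xi)} .
\end{equation}
For $k\in\Omega$ and $G\ne0$ we have $|k+G|\ge|k|$, with equality only on
$\p\Omega$. By Lemma \ref{lemq}, $r_G$ is bounded. For $G\neq0$ it is
exponentially small as long as $|\e\xi+G|-|\e\xi|$ stays away from zero. In
particular $r_G\le C(\e m)^2$ for $G\ne0$.

Let $W_\e(\xi)=W(\e\xi)$ on $\Omega'/\e$. Let $B_\e$ be the sum of the terms
with $G\ne0$ in $\Phi(W_\e)$. This is a boundary layer: it is $O((\e m)^2)$
everywhere, and tends to zero when $\e\xi$ stays away from $\p\Omega$. Put
\begin{equation}
w_0=W_\e+B_\e,\qquad \varpi(\xi)=(\e m(\xi))^{3/2}e^{N\e|\xi|},\qquad
\|h\|_*=\sup_{\Omega'/\e}\frac{\|h(\xi)\|}{\varpi(\xi)} .
\end{equation}
Note that $w_0$ is bounded and $\|w_0(\xi)-p\|\le C\e m(\xi)$ for all
$\xi\in\R^2$.

\begin{lemma}\label{lemw}
For a suitable fixed $N$ and small $\e$, problem (\ref{w}) has a solution,
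holomorphic in $a$, with $\|w-w_0\|_*\to0$ as $\e\to0$.
\end{lemma}

\begin{pf}
{\it Step 1: the residual.} We claim that $\|\Phi(w_0)-w_0\|_*\to0$. We have
\begin{equation}\label{res}
\Phi(w_0)-w_0=[\Phi(w_0)-\Phi(W_\e)]
+\big[T_\e\,\E_\xi[W_\e(\eta_1)W_\e(\eta_2)W_\e(\eta_3)]-W_\e\big].
\end{equation}
Both brackets are $O((\e m)^2)$. For the first, this follows from the bounds
on $B_\e$ and $r_G$ and the moment bound of Lemma \ref{lemE}. For the second,
we use (\ref{cancel}), (\ref{W}), (\ref{Te}) and the same moment bound. If
some $\e\eta_l$ lies outside $\Omega'$, then $\e\Sigma$ is bounded below, and
the error bound $C(\e\Sigma)^2$ is trivial.

Now take any sequence with $\e\to0$ and $\e\xi\to k\in\Omega'$. If $k=0$, the
quotient of (\ref{res}) by $\varpi$ is $O((\e m)^{1/2})\to0$. If $k\ne0$, then
under $\E_{\xi+G/\e}$ the law of $(\e\eta_l)$ tends to that of $(t_l(k+G))$.
In this limit each piece lies on $\p\Omega\cup\p\Omega'$ with probability
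zero. So the first bracket tends to zero, and the second tends to zero by
(\ref{W}). This proves the claim. Also $\ell(w_0)=O(\e^2)$, by parity and
$\av{p\nu}=0$.

{\it Step 2: large wavenumbers.} Let $\cL=\Phi'(w_0)$. We claim that there are
$N$ and $R$ such that, for small $\e$,
\begin{equation}\label{contr}
\|\cL h(\xi)\|\le\tfrac34\,\varpi(\xi)\|h\|_*\qquad\mbox{for }|\xi|\ge R .
\end{equation}
By (\ref{Te}) and our choice of norm on $\cX$, the term $G=0$ of $\cL h$ is
bounded by $3\E_\xi[(1+C\e\Sigma)\|h(\eta_1)\|]$. Take any sequence with
$\e\to0$, $|\xi|\to\infty$, $\e\xi\to k$ and $\|h\|_*\le1$. Lemma \ref{lemE},
whose moment bounds give uniform integrability, yields
\begin{equation}\label{limsup}
\limsup\frac{\|\cL h(\xi)\|}{\varpi(\xi)}\le
3(1+C|k|)\,\E\big[t_1^{3/2}e^{-N|k|(1-t_1)}\big],
\end{equation}
with $C$ independent of $N$. The terms $G\ne0$ are included in this bound.
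Indeed, such a term is exponentially small unless $|k+G|=|k|$. In that case it
is bounded by a constant times the same average, and $|k|$ is bounded below.
As $N\to\infty$, the supremum over $k\in\Omega'$ of the right side of
(\ref{limsup}) tends to $3\E\,t_1^{3/2}=24/35<3/4$. Fixing $N$ large proves
(\ref{contr}).

{\it Step 3: the linear problem.} Consider
$h-\cL h-\lambda\cdot R_\e z/q=F$, $\ell(h)=b$. After multiplication by $q$,
this is the problem of Lemma \ref{lemL} with $\Pi\cR$, since the function with
spectrum $qw_0$ is within $C\e^2$ of $u^0_{\re a}$. It has a unique solution,
and
\[
\|qh\|_{L^2}+|\lambda|\le C(\e^{3/2}\|F\|_*+|b|).
\]
The Cauchy--Schwarz inequality gives
$\|\cL h(\xi)\|\le C\|qh\|_{L^2}/q(\xi)$. Hence $\|h\|_*$ is finite. Using
this bound for $|\xi|\le R$ and (\ref{contr}) for $|\xi|\ge R$, we find
\begin{equation}\label{inv}
\|h\|_*+\e^{-3/2}|\lambda|\le C(\|F\|_*+\e^{-3/2}|b|).
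\end{equation}

{\it Step 4: the nonlinear problem.} We have $\varpi\le C$ on $\Omega'/\e$,
and $r_G\,\E_{\xi+G/\e}\|h(\eta_1)\|\le C\varpi(\xi)\|h\|_*$. So the quadratic
and cubic parts of $\Phi(w_0+h)$ are uniformly bounded multilinear maps in
$\|\cdot\|_*$. By Step 1 and (\ref{inv}), the contraction principle gives a
solution with $\|h\|_*=o(1)$. The iterates are holomorphic in $a$, hence so is
their limit.
\end{pf}

\subsection{The pinning force}

Let $\tilde u_a$ be the function with spectrum $qw$, and let
$\tilde\cJ(a)=J(\tilde u_a)$. Since $\|w-p\|\le C\e m$, we have
$\|\tilde u_a-u^0_{\re a}\|_{\mathcal Y}\le C\e$. In terms of the spectrum,
the quadratic part of $J$ and the constraint do not involve $a$. The quartic
part is a finite sum over $G\in2\mathbb Z^2$:
\begin{equation}
\int\tilde u_a^4\,dx=(2\pi)^2\e^2\sum_Ge^{-iG\cdot a}M_G,\qquad
M_G=q^{*4}(G/\e)\;\E_{G/\e}\av{e^{iG\cdot x}\,w(\eta_1)\cdots w(\eta_4)} .
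\end{equation}
The truncated problem says that the spectrum is a critical point of $J$ under
the constraint. Thus its dependence on $a$ drops out of the derivative, and we
have exactly
\begin{equation}\label{HF}
\frac{\p\tilde\cJ}{\p a_j}=i\pi^2\e^2\sum_GG_j\,e^{-iG\cdot a}M_G .
\end{equation}
Only vectors with $G_j\ne0$ occur here. This is why the weaker of the two
forces can be computed even when it is exponentially smaller than the other.

Among these vectors, $\pm2e_j$ are strictly the shortest. As $w$ is bounded,
the others are negligible by (\ref{qn}). Lemmas \ref{lemq} and \ref{lemE} give
\[
q^{*4}(2e_j/\e)\sim\tfrac83\sqrt{\rho D_1D_2/\pi}\;D_j^{5/4}\,\e^{-5/2}
e^{-2\rho\sqrt{D_j}/\e}.
\]
By Lemmas \ref{lemE} and \ref{lemw}, the average in $M_{\pm2e_j}$ tends to
$\frac34S_j$. Here the boundary layer again has vanishing probability, and
$\frac34$ is the uniform density in the variables $s_l=2t_l$. Substitution
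into (\ref{HF}) gives (\ref{force}) for $\tilde\cJ$, uniformly in the complex
strip.

We now remove the truncation. For $k\in\Omega\setminus\Omega'$ we have
$|k+G|>K$ for every $G$. Since $w$ is bounded,
\[
\|(1-\Pi)\e^{-2}\tilde u_a^3\|_2\le Cd_\e,\qquad d_\e=\e^{-3}e^{-\rho K/\e}.
\]
The map $(u_1,u_2,u_3)\mapsto\e^{-2}u_1u_2u_3$ is uniformly bounded from
$\mathcal Y^3$ to $L^2$. So Lemma \ref{lemL} and a contraction in $\mathcal Y$
give a solution $(u_a,\lambda_a)$ of (\ref{LS}), holomorphic in $a$ and within
$Cd_\e$ of the truncated solution.

Put $v=\tilde u_a-u_a$. Subtracting the two equations gives
$\|(H-\mu)v\|_2\le Cd_\e$. Also
$J'(u_a)v=\e^2\lambda_a\cdot\int Zv\,dx=0$. Hence
$\cJ-\tilde\cJ=O(d_\e^2)$, which is $o(\Lambda_j)$ because $K>\sqrt{D_j}$.
Cauchy's estimates complete the proof of part (ii).

\subsection{Counting the solitons}

Let $a$ be real. The difference of two solutions $u,\hat u$ of (\ref{LS})
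solves the homogeneous problem of Lemma \ref{lemL} with
$3\,\mathcal U=\e^{-2}(u^2+u\hat u+\hat u^2)$. So $u_a$ is the only solution
with $\|u-u_a^0\|_\infty\le\delta_1\e$, for some fixed $\delta_1>0$. It
follows that $u_a$ is real, and that lattice translations and the reflections
$x_j\to-x_j$ map the family $\{\pm u_a\}$ to itself, acting on $a$ as on $x$.
In particular, $\cJ$ is even and $\pi$-periodic in each $a_j$.

Differentiating the constraint in (\ref{LS}), we find
\begin{equation}\label{mult}
\frac{\p\cJ}{\p a_j}=-\e^2\lambda_a\cdot\int u_a\frac{\p Z}{\p a_j}\,dx,\qquad
-\frac1\e\int u_a\frac{\p Z_l}{\p a_j}\,dx\to\av{p^2}\int A\,\p_j\p_l\zeta .
\end{equation}
So $\nabla\cJ(a)=0$ if and only if $\lambda_a=0$, that is, if and only if
$u_a$ solves (\ref{u}).

Conversely, let $u$ solve (\ref{u}) with $\|u-u_b^0\|_\infty\le\delta\e$. Put
$a=b+d/\e$. For $(\theta,d)$ near the origin of $\R^3$, the map
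\[
(\theta,d)\mapsto\Big(\int\im(e^{-i\theta}u)Z_0\,dx,\
\int\re(e^{-i\theta}u)Z\,dx\Big)
\]
differs by at most $C\delta+o(1)$ from
\[
\av{p^2}\Big(-\sin\theta\int A(X)\zeta(X-d)\,dX,\
\cos\theta\int A(X)\nabla\zeta(X-d)\,dX\Big).
\]
The latter map has a nondegenerate zero at the origin. By Brouwer's theorem,
the former has a zero with $(\theta,d)=O(\delta)$. At this zero,
$v=\im(e^{-i\theta}u)$ satisfies $v=\cR(\e^{-2}|u|^2v)$ and $\int vZ_0=0$. For
small $\delta$, Lemma \ref{lemL} gives $v=0$. Then $e^{-i\theta}u$ solves
(\ref{LS}) with $\lambda=0$, and so it equals $u_a$. This proves part (i).

By symmetry, $\p\cJ/\p a_j$ vanishes when $a_j\in\frac\pi2\mathbb Z$. Let
$S_j\ne0$. By (\ref{force}), $\p\cJ/\p a_j$ is strictly monotone in $a_j$ near
these values and nonzero elsewhere. This leaves four critical points modulo
$\pi\mathbb Z^2$. The four solitons are inequivalent, because $|u_a|$ is
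symmetric about the lines $x_j=a_j$, and a nonzero localized function cannot
have two parallel axes of symmetry. Integrating (\ref{force}) over
$0<a_j<\pi/2$ gives the action difference. This proves part (iii).

\section{Pinning constants at individual band edges}

We now prove Theorem \ref{th2}, and then show that symmetry alone does not
imply the four-position rule.

\subsection{Point A}

At the bottom of the spectrum we have $\sigma=1$, $k_0=0$ and $p>0$, and (H1)
holds for every $V$ in our class \cite{KS}. We prove that $S_j>0$ whenever the
Fourier coefficients of $V$ satisfy
\begin{equation}\label{sign}
\hat V_G\le0\quad(G\ne0),\qquad \hat V_{2e_j}<0 .
\end{equation}
This covers (\ref{V}), for which $\hat V_{\pm2e_j}=-V_0/4$.

In the Fourier basis, the off-diagonal entries of $H(k)$ are nonpositive. So
all terms of the Dyson series of $e^{-tH(k)}$ about its diagonal part have
nonnegative entries. For $k\ne0$,
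\[
T(k)=|k|^2\int_0^\infty e^{-t(H(k)-\mu_0)}dt
\]
therefore has nonnegative entries. The terms of orders zero and one show that
$T_{0,0}>0$ and $T_{-2e_j,0}>0$. The mode $p$ is a positive multiple of
$\lim_{t\to\infty}e^{-t(H(0)-\mu_0)}1$, so its Fourier coefficients are
nonnegative too. The iteration and the Neumann series in Lemma \ref{lemW}
preserve this property. Hence $\hat W_G(k)\ge0$ for all $G$ and $k$, and
(\ref{W}) gives
\[
\hat W_G(k)\ge T_{G,0}(k)\,\E[\hat W_{0}(t_1k)\hat W_{0}(t_2k)\hat W_{0}(t_3k)],
\]
where $\hat W_0=\av{W}$ is the zeroth coefficient. This coefficient is
positive at $k=0$, and the case $G=0$ shows that it cannot have a first zero
on a ray. The case $G=-2e_j$ then gives $\hat W_{-2e_j}(k)>0$ for $k\ne0$. The
integrand of (\ref{S}) is at least
$\hat W_{-2e_j}(s_1e_j)\prod_{l=2}^4\hat W_0(s_le_j)$, so $S_j>0$. This proves
part (a). In particular, the soliton centered at a minimum of (\ref{V}) has
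strictly the lowest action of the four.

Weak lattices give a check on the prefactor, which is not needed for the
proofs. To first order in $V_0$, the coefficient $b(s)=\hat W_{-2e_1}(se_1)$
satisfies
\[
(2-s)^2b-\frac{V_0}4=6\int_0^s(s-s')b(s')\,ds',\qquad\mbox{so}\qquad
b=V_0\Big[\frac{2-s}{80}+\frac{3}{5(2-s)^4}\Big].
\]
Then (\ref{S}) gives $S_1\approx2\int_0^1(1+2s-2s^2)b\,ds=V_0/2$. On the other
hand, the first-order change of the action is
$\frac12\int V\e^2Q^2(\e(x-a))\,dx$. Its $a_1$-derivative is
$2\pi^2V_0\,q^{*2}(2e_1/\e)\sin2a_1$. By (\ref{qn}), this agrees with
(\ref{force}).

\subsection{Points B, C and D}

Let $\omega_n(k)$, $n=0,1,\dots$, be the bands of $-d^2/dx^2+V_0\sin^2x$, and
let $b_n$ be their widths. We use the following facts about Mathieu's equation
as $V_0\to\infty$ (\cite{DLMF}, Sec.~28.8). For fixed $n$,
$\omega_n=(2n+1)V_0^{1/2}+O(1)$. On the cell $|x|<\pi/2$, the suitably
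normalized edge modes converge to the $n$th Hermite function of $V_0^{1/4}x$.
Finally, $b_n\to0$ and $b_1/b_0\to\infty$.

The shape of the bands follows from these facts. Hill's discriminant
$\mathcal D(\omega)$ is entire of order $1/2$, with one zero $z_l\ge l^2$ in
each band. By dominated convergence, $\sum_{l\ne n}|z_l-z_n|^{-1}\to0$.
Hadamard's product then gives
$\mathcal D(\omega)=\mathcal D'(z_n)(\omega-z_n)(1+o(1))$ for complex
$|\omega-z_n|\le1$. Solving $\mathcal D(\omega)=2\cos\pi k$, we get
\begin{equation}\label{band}
\omega_n(k)=z_n-\tfrac12(-1)^nb_n\,[\cos\pi k+o(1)],
\end{equation}
uniformly on compact sets of complex $k$. The 2D bands are
$\omega_{n_1}(k_1)+\omega_{n_2}(k_2)$, and the groups $n_1+n_2=0$ and
$n_1+n_2=1$ are isolated for large $V_0$. Hence (H1) holds at B, C and D, with
$D_j\sim\pi^2b_{n_j}/4$.

To verify (H2) at C and D, label the axes so that $D_2/D_1\to\infty$. In the
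variables $X_j/\sqrt{D_j}$ we have $A=Q$ and $L_2\ge1-(D_2/D_1)\p_1^2$.
Therefore
\[
\int Q^2|\phi|^2\le C\sup_{X_1}\int|\phi|^2dX_2\le C\|\phi\|_2\|\p_1\phi\|_2
\le C(D_1/D_2)^{1/2}\int\bar\phi\,L_2\phi .
\]
As $\beta\le1$, both operators in (H2) are positive for large $V_0$.

We next compute $S_1$; the argument for $S_2$ is the same. The function
$W(se_1)$ has the same parity in $x_2$ as $p$. Within this parity class,
$\mu_0$ is separated from the rest of the spectrum of $H(0)$ by a distance of
order $V_0^{1/2}$. We rescale the cell by $V_0^{1/4}$ and use the norm of
$L^2\cap L^\infty$ on it. In this norm, $p$ and pointwise multiplication are
bounded uniformly in $V_0$. So is $(1+V_0^{-1/2}H(0))^{-1}$ as a map from
$L^2$, because $V\ge0$ and its kernel is dominated by the free periodic one.
Relative to $V_0^{-1/2}H(0)$, the perturbation $V_0^{-1/2}(H(se_1)-H(0))$ has
size $O(V_0^{-1/4})$. Thus $P(se_1)-P\to0$, and the reduced resolvent is
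$O(V_0^{-1/2})$. Together with (\ref{band}), this gives
\begin{equation}
T(se_1)-\tau(s)P\to0,\qquad \tau(s)=\frac{(\pi s/2)^2}{\sin^2(\pi s/2)},
\end{equation}
uniformly for complex $|s|\le3/2$, and hence in $C^2[0,1]$.

If $T$ is replaced by $\tau P$, the solution of (\ref{W}) is $c(s)p$, where
$c=\tau\,\E[c(t_1s)c(t_2s)c(t_3s)]$ and $c=1+O(s^2)$. The function $c$ is
positive on $[0,1]$, since the right side would be positive at a first zero.
The fixed-point maps of Lemma \ref{lemW} for $T$ and for $\tau P$ are
contractions on a common interval, independent of $V_0$. At $h=0$ both are
$O(s^2)$ and they are close in $C^2$, so the two maps differ by $o(1)s^2$. The
fixed points therefore differ by $o(1)s^2$, and the linear Volterra steps
carry this to $W(se_1)-c(s)p\to0$ on $[0,1]$. As $p^4$ concentrates at $x=0$,
we conclude that
\begin{equation}
\frac{S_1}{\av{p^4}}\to\int c(s_1)c(s_2)c(s_3)c(s_4)\,ds_1ds_2ds_3>0,
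\end{equation}
with the same domain as in (\ref{S}). This proves part (b).

On an interval of $V_0$ where (H1) holds, $p$, $D_j$ and $T(se_j)$ are
analytic in $V_0$. The construction in Lemma \ref{lemW} extends locally to
complex $V_0$, so $S_j$ is analytic. It is not identically zero, hence its
zeros are isolated. In the scaled variables above, the compact operator
$\beta L_2^{-1}Q^2$ is also analytic in $V_0$. By the analytic Fredholm
theorem, (H2) fails only at isolated values. This completes the proof of
Theorem \ref{th2}.

\subsection{Lattices with other positions}

Consider the lowest edge of $V=F_\vartheta(x_1)+F_\vartheta(x_2)$, where
\[
F_\vartheta(x)=-\cos\vartheta\cos2x+\sin\vartheta\,(\cos4x+\cos6x),\qquad
0\le\vartheta\le\pi .
\]
Each of these potentials has minimal period $\pi$ and all the symmetries of
(\ref{V}). The constants in Sec.~\ref{loc} are uniform over this compact
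family, and $\nabla\cJ$ depends continuously on $\vartheta$.

Fix any $b\in(0,\pi/2)$ and let $\e$ be small. At $a=(b,b)$, the two
components of $\nabla\cJ$ are equal by symmetry. They are positive for
$\vartheta=0$, by (\ref{force}) and (\ref{sign}). They are negative for
$\vartheta=\pi$, where the lattice is the same one shifted by
$(\pi/2,\pi/2)$. So they vanish at some intermediate $\vartheta$, which
depends on $\e$. That lattice carries a fundamental soliton centered at
$(b,b)$. It is not one of the four symmetric solitons, because the
nonsingular matrix in (\ref{mult}) shows that the constraint determines the
center.

\section{Summary and Discussion}

We have proved the asymptotic formula (\ref{force}) for the force that a 2D
lattice exerts on a broad fundamental soliton. The exponent is fixed by the
dispersion coefficients and by the universal number $\rho$. The remaining
information about the lattice is contained in the constants (\ref{S}). When
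these are nonzero, the four positions predicted in \cite{SY} are the only
ones, and the Peierls--Nabarro barriers, measured by the action at fixed
$\mu$, are asymptotic to $\Lambda_j|S_j|$. At points C and D the ratio of the
two barriers is of order $\exp[2\rho(\sqrt{D_2}-\sqrt{D_1})/\e]$. This gives a
quantitative basis for the anisotropic mobility of reduced-symmetry solitons
anticipated in \cite{SY}.

Some cases are not covered. At points B, C and D we have shown that the
exceptional depths are isolated, but not that a given depth such as $V_0=6$ is
nonexceptional. We have not treated envelopes with two nonzero components,
such as the dipole and vortex arrays of \cite{SY} and the solitons at its
point E. For those, an analogue of Lemma \ref{lemq} would require the complex
singularities of solutions of the coupled envelope equations. Bound states of
several separated humps also lie outside our definition of a fundamental
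soliton.

\end{document}
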